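\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}

\def\C{{\mathbb C}}
\def\mF{{\mathbb F}}
\def\H{{\mathbb H}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\sP{{\mathcal P}}
\def\sX{{\mathcal X}}
\def\sO{{\mathcal O}}
\def\dd{{\mathrm d}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{A Short Proof of the Prime Geodesic Theorem for Conjugacy Classes of Free Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be the fundamental group of a closed hyperbolic manifold of dimension $2$ or $3$. Bowen generalized the prime geodesic theorem by counting conjugacy classes of representations of a free group into $\Gamma$ according to their Fenchel-Nielsen coordinates.

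We derive his theorem from mixing and a few computations with $2\times2$ matrices. The original statement needs corrections to two hypotheses and to its constant. We make these and show that they cannot be omitted.
\end{abstract}

\section{Introduction}

Let $M=\Gamma\backslash\H^n$ be a closed oriented hyperbolic manifold. The prime geodesic theorem ([Huber, 1959], [Margulis, 2004]) counts conjugacy classes of homomorphisms $\Z\to\Gamma$ by length. For $n=2,3$, [Bowen, 2006] replaced $\Z$ by a free group and length by Fenchel-Nielsen coordinates, building on [Bowen, 2005]. His proof counts perpendiculars between geodesic segments by means of Ratner's theorems and finds the constant by comparison with the lattice point problem. It then changes variables by asymptotic hexagon and pentagon trigonometry, and runs an induction that starts from the prime geodesic theorem.

Perpendiculars have since been counted by mixing in [Parkkonen and Paulin, 2013], and pairs of pants by exponential mixing in [Kahn and Markovic, 2015]. [Kahn and Wright] count lattice points in boxes in the open Bruhat cell, again by exponential mixing. [Erlandsson and Souto, 2023] count immersed surfaces in a surface by boundary length, using trivalent graphs. We know of no second proof of Bowen's theorem itself.

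We keep Bowen's induction on pairs of pants and replace the other steps by one lattice point estimate and exact formulas for Haar measure. The only dynamical input is mixing, with no rate. Bowen's statement is not correct as printed, and section \ref{sec:compare} explains how ours differs from it.

\subsection{Example: Pairs of Pants}

Let $n=2$ and fix $\epsilon>0$ and distinct $r_1,r_2,r_3>0$. Consider the subgroups of $\Gamma$ whose covering space is a $3$-holed sphere with boundary lengths within $\epsilon$ of $r_1t,r_2t,r_3t$. As $t\to\infty$, the number of their conjugacy classes is asymptotic to
\[
\frac1{vol(T_1M)}\int_{|l_j-r_jt|<\epsilon} e^{(l_1+l_2+l_3)/2}\,\dd l_1\,\dd l_2\,\dd l_3 .
\]
The integrand comes from Haar measure. When the first generator is diagonal, the other two boundary traces are linear in the diagonal entries of the second generator, and the exponential is a Jacobian.

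\subsection{The Framework and the Dimension 2 Case}\label{sec:2d}

Let $G$ be $PSL_2(\R)$ if $n=2$ and $PSL_2(\C)$ if $n=3$. Let $S$ be a compact connected oriented surface with boundary such that $\pi_1(S)$ is free of rank $r\ge2$. Write $X(\pi_1(S),\Gamma)$ and $X(\pi_1(S),G)$ for the homomorphisms into $\Gamma$ and $G$ modulo conjugation by $\Gamma$ and $G$ respectively. Their elements are called characters, and $\pi$ is the natural map from the first set to the second.

Let $\sP=(P_1,\dots,P_{r-1})$ be an ordered pants decomposition of $S$ and put $S_i=\bigcup_{j<i}P_j$. We allow $P_i$ to be a {\bf handle}, meaning that two of its cuffs are glued to each other. A cuff of $P_i$ is {\bf attached} if it is glued to $S_i$ or to another cuff of $P_i$, and {\bf free} otherwise. If the curves $\gamma$ of $\sP$ have real or complex lengths $l_\gamma$, set
\[
\Delta_i=\sum_{\gamma\text{ free}}\Re\, l_\gamma-\sum_{\gamma\text{ attached}}\Re\, l_\gamma ,
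\]
where the sums run over the three cuffs of $P_i$. Unless $P_i$ is a handle, $\Delta_i=\Re(len\,\partial S_{i+1}-len\,\partial S_i)$. A path of characters is {\bf telescoping} if every $\Delta_i$ and every $\Re\, l_\gamma$ tends to infinity along it. In particular no $P_i$ has three attached cuffs.

\begin{thm}\label{thm:2d}
Let $n=2$. Let $[\phi_t]$ be a path of hyperbolic structures on $S$ with geodesic boundary, telescoping with respect to decompositions $\sP_t$. Let $E_t$ be the ball of a fixed radius about $[\phi_t]$ in the Fenchel-Nielsen coordinates of $\sP_t$. Then
\[
|\pi^{-1}(E_t)|\sim vol(T_1M)^{1-r}\int_{E_t}e^{len(\partial S)/2}\,\dd vol_{WP},
\]
where $vol_{WP}$ is Lebesgue measure in these coordinates.
\end{thm}

\subsection{Proof Sketch}

Attaching a pair of pants amounts to choosing one element of a translate of $\Gamma$. Confining the new lengths and twists to small windows confines this element to a semialgebraic set $\Omega\subset G$. In the coordinates $(a^2,c/a,b/a)$ on matrices $\mat abcd$, Haar measure is a multiple of Lebesgue measure, and mixing counts the lattice points in every large enough coordinate box. Hence it counts them in any semialgebraic set that fills a definite part of such a box. So for each $\Omega$ it is enough to compute the Haar measure and to find a box around it. Multiplying these counts gives the theorem for small boxes of characters, and a grid gives the general case.

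The passage from mixing to counting is the method of [Margulis, 2004], in the form of [Duke, Rudnick and Sarnak, 1993] and [Eskin and McMullen, 1993]. Lemma \ref{lem:tile} is a qualitative form of the count of [Kahn and Wright]. The treatment of semialgebraic sets is a soft version of [Davenport, 1951]. Lemma \ref{lem:first} adapts Margulis's count of closed orbits; compare [Margulis, Mohammadi and Oh, 2014]. Our Jacobians are instances of the volume formula of [Witten, 1991] and [Heusener and Porti, 2018]. We prove all of these facts in the form needed.

\subsection{Notation and Results for Dimensions 2 and 3}

Put $k=n-1$. Let $K=\mF=\R$ if $n=2$, and let $K=\C$, $\mF=\C/2\pi i\Z$ if $n=3$. For $l\in\mF$ let $G_l=\mathrm{diag}(e^{l/2},e^{-l/2})\in G$. A hyperbolic element is conjugate to a unique $G_l$ with $\Re\, l>0$, and $l$ is its length.

\subsubsection{Fenchel-Nielsen Coordinates and a Volume Form}

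A representation $\phi:\pi_1(S)\to G$ is {\bf nondegenerate} if it sends each curve of $\sP$ to a hyperbolic element and the group of no pair of pants fixes a point at infinity. The nondegenerate characters form the set $X_\sP$.

Orient the curves of $\sP$ and fix a framing. That is, for each cuff $\gamma$ of each pair of pants $P$, choose an element $\gamma'$ that represents another cuff and generates $\pi_1(P)$ together with $\gamma$. The {\bf foot} of $P$ on $\gamma$ is the $f\in G$ such that
\[
f^{-1}\phi(\gamma)f=G_{l_\gamma},\qquad f^{-1}\phi(\gamma')f=\mat abcd\ \text{ with }\ \begin{cases}|b|=|c|&(n=2)\\ b=-c&(n=3).\end{cases}
\]
Geometrically, $f$ is the frame on the axis of $\phi(\gamma)$ at the common perpendicular with the axis of $\phi(\gamma')$. For $n=3$ there are two solutions, one for each orientation of the perpendicular. Bowen chooses between them by the sign of its width; any conjugation invariant semialgebraic rule will do. The {\bf twist} $\tau_\gamma\in\mF$ along an interior curve is defined by $f_{right}=f_{left}G_{\tau_\gamma}$, using the feet on its two sides.

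The lengths determine the character of a pair of pants up to four possibilities if $n=2$ and two if $n=3$. We call these its {\bf types} (section \ref{sec:pants}). Let $\sX$ be the finite cover of the space of lengths and twists which also records the type of each $P_i$. By lemma \ref{lem:pants}, the coordinates identify $X_\sP$ with a subset of full measure in $\sX$. Boundaries of sets are taken in $\sX$. With $vol$ denoting Lebesgue measure in the coordinates, define
\[
\dd\nu=V^{1-r}e^{k\Re\, len(\partial S)/2}\,\dd vol,\qquad V=(2\pi)^{n-2}\,vol(T_1M).
\]

\subsubsection{Neighborhoods}

For $A\subset\sX$ let $N(\epsilon,R,A)$ be the set of $\psi\in\sX$ for which some $\phi\in A$ satisfies
\begin{itemize}
\item $|l_\gamma(\psi)-l_\gamma(\phi)|<\epsilon$ for every curve $\gamma$, and
\item $|\tau_\gamma(\psi)-\tau_\gamma(\phi)|<Re^{-\Delta_i(\psi)/4}$ for every $i$ and every attached cuff $\gamma$ of $P_i$.
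\end{itemize}
The exponentially small scale for the twists is Bowen's. As in his Theorems 5.1 and 6.1, each twist belongs to the step at which its curve becomes interior.

\subsubsection{Statement of the Main Result}

\begin{thm}\label{thm:main}
Let $E_t\subset\sX$ be Borel sets with $0<\nu(E_t)<\infty$. Suppose that every path $[\phi_t]\in E_t$ is telescoping and that
\begin{equation}\label{eqn:H}
\lim_{\epsilon\to0}\ \sup_{R>0}\ \limsup_{t\to\infty}\ \frac{\nu(N(\epsilon,R,\partial E_t))}{\nu(E_t)}=0.
\end{equation}
Then $|\pi^{-1}(E_t)|\sim\nu(E_t)$ as $t\to\infty$.
\end{thm}

The characters in $E_t$ need not be discrete or faithful.

\subsubsection{Comparison with the Original Statement}\label{sec:compare}

This is Theorem 1.2 of [Bowen, 2006] with three corrections. Statements and numbers refer to the arXiv version.

{\bf The curves must be long.} The printed definition of telescoping omits $\Re\, l_\gamma\to\infty$, although the proof uses it and the remark after Theorem 1.1 there notes that it is needed. Let $S$ be a pair of pants, let $l_1$ range over a fixed interval below the systole of $M$, and let $l_2,l_3\in[t,t+1]$. The printed hypotheses hold, but the count is zero.

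{\bf Lengths and twists must be perturbed together.} In place of (\ref{eqn:H}), Bowen imposes one condition on a neighborhood $N_1$ in which only twists move and another on a neighborhood $N_2$ in which only lengths move. For rectangles of bounded size his conditions and ours say the same thing: the length sides are bounded below and the twist sides are large compared with $e^{-\Delta_i/4}$. For general sets his do not suffice. Take a telescoping family of unit cubes in the Teichm\"uller space of the $4$-holed sphere, and delete the finitely many points that come from $\Gamma$. This changes $E_t$, $N_1$ and $N_2$ by null sets and makes the count zero. What his reduction to rectangles (Lemma 3.2 there) actually uses is that the grid cells meeting $\partial E_t$ have negligible measure, and (\ref{eqn:H}) expresses this.

{\bf The constant.} The printed measure is $2^{-genus(S)}\nu$ for $n=2$ and $\nu/2\pi$ for $n=3$. Bowen's own intermediate formulas agree with $\nu$. For $n=2$, his Theorem 3.1 gives perpendiculars the density $e^L\dd L/2V$. His substitution $L=(l_3-l_1-l_2)/2+\ln4$ turns this into $e^{(l_3-l_1-l_2)/2}\dd l_3/V$, but his Theorem 5.1 records half of that. For $n=3$ and $r=2$, the product of the two densities in his section 8, integrated over the twist torus of area $2\pi\Re\, l_1$, is $\dd\nu$.

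\section{Notations and Conventions}

We write $g=\pm\mat abcd$ for an element of $G$. Where $a\ne0$ we use the coordinates
\begin{equation}\label{eqn:chart}
p=a^2,\quad u=c/a,\quad v=b/a,\qquad\text{so that}\qquad g=\pm a\begin{pmatrix}1&v\\u&uv+1/p\end{pmatrix}.
\end{equation}
Consider the bi-invariant form
\[
\omega=4a^{-1}\,\dd a\,\dd b\,\dd c=\pm2\,\dd p\,\dd u\,\dd v .
\]
Let $m=|\omega|^k$ be the corresponding Haar measure: if $\omega=F\,\dd z_1\dd z_2\dd z_3$ with $z_j\in K$, then $m$ is $|F|^k$ times Lebesgue measure. The form $\omega$ takes the value $\pm1$ on the generators $\frac12\mat100{-1}$, $\frac12\mat0110$, $\frac12\mat01{-1}0$ of unit speed translations and rotation. So $m$ is the usual volume on the frame bundle $FM=\Gamma\backslash G$, and $m(FM)=V$.

For $x,y\in FM$ let
\[
\Lambda_{x,y}=\{g\in G:\ xg=y\}.
\]
Since $h\Lambda_{x,y}h'=\Lambda_{xh^{-1},yh'}$, a count of $\Lambda_{x,y}\cap\Omega$ that is uniform in $x,y$ holds equally for every translate $h\Omega h'$.

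We use mixing in the following form [Howe and Moore, 1979]. For $\Phi,\Psi\in L^2(FM)$, as $g$ leaves every compact subset of $G$,
\begin{equation}\label{eqn:mixing}
\int_{FM}\Phi(z)\Psi(zg)\,\dd m(z)\to\frac1V\int\Phi\,\dd m\int\Psi\,\dd m .
\end{equation}

A {\bf cube} in $K$ or $\mF$ is an interval if $n=2$ and a square parallel to the axes if $n=3$. Implied constants in $O(\cdot)$ and $\asymp$ depend only on $M$, $S$ and the framed decomposition, unless we say otherwise.

A set is {\bf tame} if it is a Boolean combination of boundedly many real polynomial inequalities of bounded degree, with arbitrary coefficients. The bound is fixed once and for all in terms of the framed decomposition. The boundary of a tame set lies in the zero set of a nonzero polynomial of bounded degree. The sets $\Omega$ below are defined by confining fixed semialgebraic functions of $g$ and of some parameters, such as $e^{l_\gamma}$ and $e^{\tau_\gamma}$, to intervals or annular sectors. They are tame by the Tarski-Seidenberg theorem, which says that projections of semialgebraic families are semialgebraic [Bochnak, Coste and Roy, 1998].

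\section{Counting Lattice Points}

Fix $C\ge1$. A {\bf block} of height $Q$ and radii $\rho_1,\rho_2$ is a set
\[
\{\,Q/C\le|p|\le CQ,\quad |z_1-c_1|\le\rho_1,\quad|z_2-c_2|\le\rho_2\,\}\subset G,
\]
where $c_1,c_2\in K$ and $(z_1,z_2)$ is $(u,v)$ or $(u\pm v,u\mp v)$.

\begin{thm}\label{thm:count}
For every $C$ and $\kappa>0$ there is a $W$ with the following property. Suppose a tame set $\Omega$ is covered by at most four blocks of height $Q$ and radii $\rho_1,\rho_2$, where $Q\rho_1^2\ge W$ and $Q\rho_2^2\ge W$. Then for all $x,y\in FM$,
\[
\Big|\,|\Lambda_{x,y}\cap\Omega|-m(\Omega)/V\Big|\le\kappa\,(Q\rho_1\rho_2)^k .
\]
\end{thm}

\begin{lem}\label{lem:tile}
Let $I$ be a cube whose closure consists of nonzero values of $p$, and let $I_0$ be a unit cube in $K$. Let $D_T=\{p\in TI,\ u\in I_0,\ v\in I_0\}$. Then $|\Lambda_{x,y}\cap D_T|\sim m(D_T)/V$ as $T\to\infty$, uniformly in $x,y$.
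\end{lem}

\begin{proof}
Let $\sO$ be a symmetric neighborhood of the identity of small radius $\zeta$. Let $\varphi\ge0$ be continuous, supported in $\sO$, with integral $1$. The functions $\Phi_x(z)=\sum_{h\in\Lambda_{x,z}}\varphi(h)$ have integral $1$. They form a compact subset of $L^2(FM)$ because $FM$ is compact. So by (\ref{eqn:mixing}) and unfolding,
\[
F(g):=\int_{FM}\Phi_x(z)\Phi_y(zg)\,\dd m(z)=\sum_{\xi\in\Lambda_{x,y}}\int_G\varphi(h)\varphi(\xi^{-1}hg)\,\dd m(h)
\]
tends to $1/V$ as $g\to\infty$, uniformly in $x,y$. The term of index $\xi$ is a probability density in $g$ supported in $\sO\xi\sO$. Therefore
\[
\int_{D^-}F\,\dd m\le|\Lambda_{x,y}\cap D_T|\le\int_{D^+}F\,\dd m,
\]
where $D^+=\sO D_T\sO$ and $D^-=\{g:\sO g\sO\subset D_T\}$. On $D_T$ the matrix in (\ref{eqn:chart}) is bounded, so multiplying on both sides by elements of $\sO$ changes $p/T$, $u$ and $v$ by $O(\zeta)$. Hence $m(D^\pm)=(1+O(\zeta))m(D_T)$, with constants depending on $I$ and $I_0$. Let $T\to\infty$ and then $\zeta\to0$.
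\end{proof}

\begin{proof}(of theorem \ref{thm:count})
Cutting $\Omega$ into tame pieces, we may assume that there is one block. Here implied constants may depend on $C$.

Tile $K^3$ by products of cubes, of side $\eta Q$ in $p$ and of side $\sqrt{T/Q}$ in $u$ and $v$, with $\eta$ small. Multiplication on both sides by $\mathrm{diag}(z,1/z)$ sends $(p,u,v)$ to $(z^4p,u/z^2,v/z^2)$. Left multiplication by $\mat10*1$ translates $u$, and right multiplication by $\mat1*01$ translates $v$. Taking $z^4=Q/T$, we see that each tile meeting the block is a two-sided translate of some $D_T$. The cube $I$ belongs to a finite list that depends only on $\eta$ and $C$. So for large $T$, lemma \ref{lem:tile} counts $\Lambda_{x,y}$ in all these tiles with arbitrarily small relative error.

It remains to show that the tiles meeting $\partial\Omega$ have small total measure compared with $(Q\rho_1\rho_2)^k$. Pass to the coordinates $p/Q$, $(z_1-c_1)/\rho_1$, $(z_2-c_2)/\rho_2$. The block now lies in a fixed ball and the tiles have diameter $O(\beta)$, where $\beta=\eta+\sqrt{T/W}$. The boundary $\partial\Omega$ lies in the zero set of a polynomial $f$ of bounded degree and norm $1$. So the tiles that meet it lie in the part of a fixed ball where $|f|=O(\beta)$. The measure of that part tends to $0$ with $\beta$. It does so uniformly in $f$, since these polynomials form a compact set and each has a null zero set. Choose $\eta$ small, then $T$ large, then $W$ large.
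\end{proof}

\section{Pants and Matrices: Definitions and Notation}\label{sec:pants}

Let $P$ be a pair of pants with cuffs $\partial_1$, $\partial_2$, $\partial_3=\partial_1\partial_2$. Let $\phi:\pi_1(P)\to G$ send them to hyperbolic elements of lengths $l_j$. Lift $\phi$ to $SL_2(K)$, let $\lambda_j=\pm e^{l_j/2}$ be the larger eigenvalue of $\phi(\partial_j)$, and put
\[
\theta_j=\lambda_j+\lambda_j^{-1},\qquad\delta_j=\lambda_j-\lambda_j^{-1},\qquad\text{so that}\qquad\dd\theta_j=\tfrac12\delta_j\,\dd l_j .
\]
After conjugating, $\phi(\partial_1)=\mathrm{diag}(\lambda_1,\lambda_1^{-1})$ and $\phi(\partial_2)=\mat abcd$, and then
\begin{equation}\label{eqn:traces}
\theta_2=a+d,\qquad\theta_3=\lambda_1a+\lambda_1^{-1}d .
\end{equation}
The product $\lambda_1\lambda_2\lambda_3$ is a square root of $e^{l_1+l_2+l_3}$ that does not depend on the lift. The {\bf type} of $\phi$ is this square root, together with the sign of $c\theta_2$ if $n=2$.

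\begin{lem}\label{lem:pants}
\begin{enumerate}
\item A nondegenerate $\phi$ has trivial centralizer, and $[\phi]$ is determined by its lengths and type. For each $l_1$ and almost all $(l_2,l_3)$, every type occurs.
\item In the normalization above, the foot on $\partial_1$ is $G_s$, where $e^{2s}=-e^{jl_1}b/c$ and the integer $j$ depends only on the framing. For $n=2$ take the absolute value of the right side.
\item The coordinates map $X_\sP$ bijectively onto a subset of full measure in $\sX$.
\end{enumerate}
\end{lem}

\begin{proof}
An element of the centralizer fixes the four endpoints of two axes, so it is trivial. The lengths and type give $(\lambda_1,\theta_2,\theta_3)$ up to a change of lift. Then (\ref{eqn:traces}) gives $a$, $d$ and $bc=ad-1$. Nondegeneracy means $bc\ne0$. Conjugation by $G_s$ multiplies $(b,c)$ by $(e^s,e^{-s})$. So the pairs $(b,c)$ with a given nonzero product form one orbit over $\C$, and two orbits over $\R$, distinguished by the sign of $c$. This proves (1).

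The framing element $\gamma'$ forms a free basis with $\partial_1$, so it equals $\partial_1^{j_1}\partial_2^{\pm1}\partial_1^{j_2}$ for some integers $j_1,j_2$. Its off-diagonal entries have ratio $e^{(j_1-j_2)l_1}b/c$. Now (2) follows from the definition of the foot.

A twist prescribes the relative position of the two feet on a curve. By van Kampen's theorem, characters of the pants with matching lengths, together with twists, therefore glue to exactly one character of $S$. This gives (3).
\end{proof}

From now on $\epsilon>0$ is small, $R$ is large in terms of $\epsilon$, and $L$ is large in terms of $\epsilon$ and $R$. Implied constants depend on none of the three. In the next two sections we fix cubes $I_1,I_2,I_3\subset\mF$ of side $\epsilon$ whose centers $l^0_j$ have real part at least $L$. We also fix a type, varying continuously over $I_1\times I_2\times I_3$. A representation of $\pi_1(P)$ is {\bf admissible} if it is nondegenerate, has $l_j\in I_j$ and has this type. Put $\Theta_j=e^{\Re\, l_j^0/2}$. For an admissible representation, each of $|\lambda_j|$, $|\theta_j|$, $|\delta_j|$ is $(1+O(\epsilon))\Theta_j$.

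Theorem \ref{thm:count} will always be applied with $C=O(1)$ and $\kappa=\epsilon^{2k+1}$. It then says that if $\Omega$ is covered by blocks with
\begin{equation}\label{eqn:fit}
R^2=O(Q\rho_j^2)\quad(j=1,2)\qquad\text{and}\qquad(Q\rho_1\rho_2)^k=O(\epsilon^{-2k}m(\Omega)),
\end{equation}
then $|\Lambda_{x,y}\cap\Omega|=(1+O(\epsilon))\,m(\Omega)/V$ for all $x,y$.

\section{Attaching Pants Along Two Cuffs}

Fix $l_1\in I_1$, $l_2\in I_2$ and a sign. To $g\in G$ associate the representation with $\partial_1\mapsto G_{l_1}$ and $\partial_2\mapsto gG_{l_2}^{\pm1}g^{-1}$. The sign records the orientation of the second cuff in $\sP$. The feet on the first two cuffs have the form $G_{s_1}$ and $gG_{s_2}$.

\begin{thm}\label{thm:two}
Suppose $H:=\Theta_3/(\Theta_1\Theta_2)\ge e^{L/2}$ and $R\le w\sqrt H\le2R$. Let $J\subset\mF^2$ be a product of two cubes of side $w$, in the coordinates $(s_1,s_2)$ or $(s_1,s_1-s_2)$. Let $\Omega$ be the set of $g$ for which the representation is admissible and $(s_1,s_2)\in J$. Then for all $x,y$,
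\[
|\Lambda_{x,y}\cap\Omega|=(1+O(\epsilon))\,V^{-1}H^k\epsilon^kw^{2k}.
\]
\end{thm}

\begin{proof}
Put $q=ad$. Multiplying the matrices gives
\begin{equation}\label{eqn:q}
\theta_3=\pm\delta_1\delta_2\,q+\theta_0,
\end{equation}
where $\theta_0=O(\Theta_1\Theta_2)$ does not depend on $g$. So $|q|\asymp H$ for admissible lengths and type, and no degenerate case $q=0,1$ occurs. The off-diagonal entries of $gG_{l_2}g^{-1}$ have ratio $-ab/cd$. Apply lemma \ref{lem:pants}(2) to this matrix and to $g^{-1}G_{l_1}g$. It shows that $e^{2s_1}$ and $e^{2s_2}$ are constant multiples of
\begin{equation}\label{eqn:ratios}
\frac{ab}{cd}=\frac{a^2b^2}{q(q-1)}=u^{-2}\,\frac{q-1}q\qquad\text{and}\qquad\frac{bd}{ac}=\frac{b^2}{a^2}\,\frac q{q-1}=v^2\,\frac q{q-1}.
\end{equation}

{\it The measure.} By lemma \ref{lem:pants}(1), $g\mapsto(l_3,s_1,s_2)$ is a bijection from $\Omega$ to $I_3\times J$. Since $bc=q-1$, equations (\ref{eqn:ratios}) and (\ref{eqn:q}) give
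\[
\omega=\pm4\,\dd q\,\frac{\dd a}a\,\frac{\dd b}b=\pm2\,\dd q\,\dd s_1\,\dd s_2=\pm\frac{\delta_3}{\delta_1\delta_2}\,\dd l_3\,\dd s_1\,\dd s_2 .
\]
Thus $m(\Omega)=(1+O(\epsilon))H^k\epsilon^kw^{2k}$.

{\it The blocks.} Replacing $g$ by $G_\alpha gG_\beta$ fixes $q$ and multiplies the ratios (\ref{eqn:ratios}) by $e^{2\alpha}$ and $e^{-2\beta}$. After translating $\Omega$ we may therefore assume that both ratios are $1+O(w)$. Since $1/|q|=O(w)$, each of $u$ and $v$ is $\pm1+O(w)$. From $puv=q-1$ we get $|p|\asymp H$. So four blocks with $Q=H$ and $\rho_1=\rho_2\asymp w$ cover $\Omega$, and (\ref{eqn:fit}) holds.
\end{proof}

\section{Attaching Pants Along One Cuff}

Fix $l_1\in I_1$. To $g\in G$ associate the representation with $\partial_1\mapsto G_{l_1}$ and $\partial_2\mapsto g$. Let $G_s$ be its foot on $\partial_1$.

\begin{thm}\label{thm:one}
Suppose $H:=\Theta_2\Theta_3/\Theta_1\ge e^{L/2}$ and $R\le w\sqrt H\le2R$. Let $J\subset\mF$ be a cube of side $w$. Let $\Omega$ be the set of $g$ for which the representation is admissible and $s\in J$. Then for all $x,y$,
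\[
|\Lambda_{x,y}\cap\Omega|=(1+O(\epsilon))\,V^{-1}H^k\epsilon^{2k}w^k.
\]
\end{thm}

\begin{proof}
{\it The measure.} By lemma \ref{lem:pants}(1), $g\mapsto(l_2,l_3,s)$ is a bijection from $\Omega$ to almost all of $I_2\times I_3\times J$. Since $b/c=b^2/(ad-1)$, lemma \ref{lem:pants}(2) and (\ref{eqn:traces}) give
\[
\omega=\pm4\,\dd a\,\dd d\,\frac{\dd b}b=\pm\frac4{\delta_1}\,\dd\theta_2\,\dd\theta_3\,\dd s=\pm\frac{\delta_2\delta_3}{\delta_1}\,\dd l_2\,\dd l_3\,\dd s .
\]
Thus $m(\Omega)=(1+O(\epsilon))H^k\epsilon^{2k}w^k$.

{\it The blocks.} The map $g\mapsto(G_{l_1}g)^{-1}$ exchanges $\theta_2$ and $\theta_3$ and multiplies $b/c$ by a constant. It preserves $m$, tameness and the family of sets $\Lambda_{x,y}$. So we may assume $\Theta_2\le\Theta_3$. After conjugating $\Omega$ by a diagonal matrix, we may also assume that $v/u=b/c$ is $-1+O(w)$ if $n=3$ and $\pm1+O(w)$ if $n=2$.

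By (\ref{eqn:traces}), $\delta_1a=\theta_3-\theta_2/\lambda_1$. Hence $|p|\asymp Q:=(\Theta_3/\Theta_1)^2$ and $|a\theta_2|\asymp H$. Put $\sigma=H/Q=\Theta_2^2/H$. Then
\[
uv=\frac{a(\theta_2-a)-1}{a^2}=-1+O(\sigma).
\]
Fix a constant $\sigma_0\in(0,1)$ so small that $\sigma<\sigma_0$ forces $|uv+1|\le1/2$.

Suppose $\sigma\ge\sigma_0$. Then $u$ and $v$ are $O(\sqrt\sigma)$, and one of $u\pm v$ is $O(w\sqrt\sigma)$. So two blocks with $\rho_1\asymp w\sqrt\sigma$ and $\rho_2\asymp\sqrt\sigma$ cover $\Omega$. Here $Q\sigma\ge Qw^2\sigma=Hw^2\ge R^2$.

Suppose $\sigma<\sigma_0$. Then $|u|\asymp1$ and $v/u=-1+O(w)$, also for $n=2$ because $uv<0$. So $u+v=O(w)$. Moreover $w^2\le4R^2/H\le\sigma$ because $\Theta_2\ge2R$. Therefore $(u-v)^2=(u+v)^2-4uv=4+O(\sigma)$, and $u-v=\pm2+O(\sigma)$. So two blocks with $\rho_1\asymp w$ and $\rho_2\asymp\sigma$ cover $\Omega$. Here $Qw^2\ge Hw^2\ge R^2$ and $Q\sigma^2=\Theta_2^2\ge R^2$.

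In both cases $Q\rho_1\rho_2\asymp Hw$, so (\ref{eqn:fit}) holds.
\end{proof}

\section{Proofs of the Main Theorems}

A {\bf box} $B\subset\sX$ is a connected lift of a product of cubes, one for each coordinate, such that:
\begin{itemize}
\item the length cubes have side $\epsilon$;
\item at the center, all $\Re\, l_\gamma$ and all $\Delta_i$ are at least $L$;
\item the twist cube of an attached cuff of $P_i$ has side between $Re^{-\Delta_i/4}$ and $2Re^{-\Delta_i/4}$, with $\Delta_i$ evaluated at the center.
\end{itemize}

\begin{pro}\label{pro:box}
Every box satisfies $|\pi^{-1}(B)|=(1+O(\epsilon))\,\nu(B)$.
\end{pro}

Fix $B$. A character of a union of pants is {\bf compatible} if it is nondegenerate and its lengths, twists and types are allowed by $B$. A character of a disconnected surface means one character for each component. Let $B_i$ be the product of the cubes of those coordinates that are defined on $S_{i+1}$ but not on $S_i$. Evaluating lengths at the center of $B$, put
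\[
n_i=V^{-1}\exp\Big(\frac k2\,\Re(len\,\partial S_{i+1}-len\,\partial S_i)\Big)\,vol(B_i).
\]
Then $n_1\cdots n_{r-1}=(1+O(\epsilon))\nu(B)$.

\begin{lem}\label{lem:first}
If $P_i$ is disjoint from $S_i$, then $P_i$ has $(1+O(\epsilon))n_i$ compatible characters in $\Gamma$.
\end{lem}

\begin{proof}
If $P_i$ is a handle, let $\partial_1$ be its interior curve and let $w$ be the side of the twist cube. Otherwise let $\partial_1$ be a cuff with least $\Theta_j$. In that case $H=\Theta_2\Theta_3/\Theta_1\ge e^{L/2}$, and we put $w=R/\sqrt H$. Fix a cube $J_1\subset\mF$ of side $w$ and set
\[
Z=\big\{\mat1\beta\alpha{1+\alpha\beta}:\ |\alpha|,|\beta|\le1/2\big\},\qquad U=\{hG_s:\ h\in Z,\ s\in J_1\}.
\]
The set $Z$ injects into the quotient of $G$ by the diagonal group. On $U$ we have $\dd m=\dd\mu(h)\,\dd s$ for a fixed measure $\mu$ on $Z$, so $m(U)=\mu(Z)w^k$.

For $x\in FM$, the set $\Lambda_{x,x}$ is a conjugate of $\Gamma$. Let $A(x)$ be the number of compatible homomorphisms $\pi_1(P_i)\to\Lambda_{x,x}$ whose foot on $\partial_1$ lies in $U$. A character in $\Gamma$ has a well defined foot $y\in FM$, and it contributes one homomorphism to $A(x)$ for each $f\in U$ with $xf=y$. The number of such $f$ has integral $m(U)$ over $x$. So the number we want is
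\begin{equation}\label{eqn:average}
\frac1{m(U)}\int_{FM}A(x)\,\dd m(x).
\end{equation}

We compute $A(x)$ one generator at a time. The image of $\partial_1$ lies in $\Omega_0=\{hG_{l_1}h^{-1}:h\in Z,\ l_1\in I_1\}$, and it determines $h$ and $l_1$. The Jacobian of this parametrization with respect to $\dd\mu\,\dd l_1$ is $|(e^{l_1}-1)(e^{-l_1}-1)|^k=|\delta_1|^{2k}$; this is Weyl's integration formula. Hence $m(\Omega_0)=(1+O(\epsilon))\mu(Z)\Theta_1^{2k}\epsilon^k$. Also
\[
hG_{l_1}h^{-1}=\lambda_1\,h\mat1000h^{-1}+O(1/\Theta_1),
\]
and $h\mat1000h^{-1}$ is bounded with upper left entry $1+\alpha\beta$. So $\Omega_0$ lies in a block with $Q=\Theta_1^2$ and $\rho_1=\rho_2\asymp1$. By (\ref{eqn:fit}), there are $(1+O(\epsilon))m(\Omega_0)/V$ choices for the image of $\partial_1$.

Given one choice, conjugate by $h$. The second generator becomes an element $g\in\Lambda_{xh,xh}$. If $P_i$ is not a handle, the possible $g$ are counted by theorem \ref{thm:one} with $J=J_1$. If $P_i$ is a handle, its twist is $\pm(s_1-s_2)$, and they are counted by theorem \ref{thm:two} with $l_2=l_1$ and $s_1\in J_1$. In both cases the product of the two counts is
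\[
A(x)=(1+O(\epsilon))\,V^{-1}\mu(Z)w^k\,n_i .
\]
Substituting in (\ref{eqn:average}) proves the lemma.
\end{proof}

\begin{proof}(of proposition \ref{pro:box})
It suffices to show that each compatible character of $S_i$ in $\Gamma$ has $(1+O(\epsilon))n_i$ compatible extensions to $S_{i+1}$. If $P_i$ is disjoint from $S_i$, this is lemma \ref{lem:first}.

Otherwise $P_i$ meets $S_i$ in one or two cuffs and is not a handle, because $\Delta_i>0$. Choose a representation into $\Gamma$ in the given class for each component of $S_i$. Let $f_1,f_2\in G$ be their feet on the attached cuffs, with $f_2=f_1$ if there is only one.

Up to homotopy, $S_{i+1}$ is $S_i$ with one arc added. So an extension is given by one element $\xi\in\Gamma$. If the arc has both ends on one component, $\xi$ is the image of the new free generator. If the arc joins two components, $\xi$ is the element by which the second representation is conjugated. Different $\xi$ give different characters because the centralizers are trivial.

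As $\xi$ ranges over $\Gamma$, the element $g=f_1^{-1}\xi f_2$ ranges over $\Lambda_{\Gamma f_1,\Gamma f_2}$. After conjugating by $f_1$, the representation of $\pi_1(P_i)$ is the one associated to $g$ in section 5 or 6. The feet coming from $S_i$ are now $1$ and, for a second cuff, $g$. So the new twists are $\pm s_1,\pm s_2$ or $\pm s$. Since $H=e^{\Delta_i/2}$, theorem \ref{thm:two} or \ref{thm:one} gives $(1+O(\epsilon))n_i$ compatible choices of $g$.
\end{proof}

\begin{proof}(of theorem \ref{thm:main})
Take $\epsilon$ small with $2\pi/\epsilon$ an integer, and choose $R$ and $L$ as above. Cut the space of lengths into products of half-open cubes of side $\epsilon$. For large $t$, all $\Re\, l_\gamma$ and $\Delta_i$ exceed $L+1$ on $E_t$. Over each product that meets the projection of $E_t$, cut the twist coordinates into cubes of the size required for a box, choosing sides that divide $2\pi$. Lifting to $\sX$, we cover $E_t$ by disjoint boxes.

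A box that meets $E_t$ and is not contained in it meets $\partial E_t$, so it lies in $N(2\epsilon,4R,\partial E_t)$. Summing proposition \ref{pro:box} over the boxes gives
\[
\Big|\,|\pi^{-1}(E_t)|-\nu(E_t)\Big|\le O(\epsilon)\,\nu(E_t)+O(1)\,\nu\big(N(2\epsilon,4R,\partial E_t)\big).
\]
Divide by $\nu(E_t)$, let $t\to\infty$, and then let $\epsilon\to0$ using (\ref{eqn:H}).
\end{proof}

\begin{proof}(of theorem \ref{thm:2d})
Up to homeomorphisms of $S$ there are finitely many ordered framed decompositions, so we may assume that $\sP_t$ is constant. For fixed $\epsilon$ and $R$ and large $t$, the coordinates of a point of $N(\epsilon,R,\partial E_t)$ are within $O(\epsilon)$ of a sphere of fixed radius. The density of $\nu$ varies by a bounded factor there, and $\sX$ has finitely many sheets. So the ratio in (\ref{eqn:H}) is $O(\epsilon)$, with a constant depending on the radius, and theorem \ref{thm:main} applies.
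\end{proof}

\section*{References}
\begin{description}
\item[{[Bochnak, Coste and Roy, 1998]}] J. Bochnak, M. Coste and M.-F. Roy, {\it Real Algebraic Geometry}, Springer.
\item[{[Bowen, 2005]}] L. Bowen, Immersions of pants into a fixed hyperbolic surface, arXiv:math/0505480.
\item[{[Bowen, 2006]}] L. Bowen, A generalization of the prime geodesic theorem to counting conjugacy classes of free subgroups, arXiv:math/0606162.
\item[{[Davenport, 1951]}] H. Davenport, On a principle of Lipschitz, J. London Math. Soc. 26.
\item[{[Duke, Rudnick and Sarnak, 1993]}] W. Duke, Z. Rudnick and P. Sarnak, Density of integer points on affine homogeneous varieties, Duke Math. J. 71.
\item[{[Erlandsson and Souto, 2023]}] V. Erlandsson and J. Souto, Counting geodesics of given commutator length, arXiv:2304.10274.
\item[{[Eskin and McMullen, 1993]}] A. Eskin and C. McMullen, Mixing, counting, and equidistribution in Lie groups, Duke Math. J. 71.
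\item[{[Heusener and Porti, 2018]}] M. Heusener and J. Porti, Holomorphic volume forms on representation varieties of surfaces with boundary, arXiv:1804.07504.
\item[{[Howe and Moore, 1979]}] R. Howe and C. Moore, Asymptotic properties of unitary representations, J. Funct. Anal. 32.
\item[{[Huber, 1959]}] H. Huber, Zur analytischen Theorie hyperbolischer Raumformen und Bewegungsgruppen, Math. Ann. 138.
\item[{[Kahn and Markovic, 2015]}] J. Kahn and V. Markovic, The good pants homology and the Ehrenpreis conjecture, Ann. of Math. 182.
\item[{[Kahn and Wright]}] J. Kahn and A. Wright, Counting connections in a locally symmetric space, preprint.
\item[{[Margulis, 2004]}] G. Margulis, {\it On Some Aspects of the Theory of Anosov Systems}, Springer.
\item[{[Margulis, Mohammadi and Oh, 2014]}] G. Margulis, A. Mohammadi and H. Oh, Closed geodesics and holonomies for Kleinian manifolds, arXiv:1404.5698.
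\item[{[Parkkonen and Paulin, 2013]}] J. Parkkonen and F. Paulin, Counting common perpendicular arcs in negative curvature, arXiv:1305.1332.
\item[{[Witten, 1991]}] E. Witten, On quantum gauge theories in two dimensions, Comm. Math. Phys. 141.
\end{description}

\end{document}
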